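\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate}
\usepackage{algorithm,algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\chr}[1]{\mathbf{1}_{#1}}
\newcommand{\spn}{\operatorname{span}}

\title{Random Order Contention Resolution by Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adamczyk and W\l odarczyk constructed a random-order contention resolution
scheme with ratio $\frac1{k+1}$ for the intersection of $k$ matroids. Their
main application was a $(k+4+\varepsilon)$-approximation for Bayesian
multi-parameter unit-demand mechanism design.

We give short proofs of both theorems. Besides its solution, our scheme
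remembers only one fractional point, and it is analyzed by conditioning on
the next arrival. The guarantee uses nothing beyond basic matroid facts and
Hall's marriage theorem. The same induction, with a threshold rule for the
menus, gives the ratio $k+2$ for the auction. Both algorithms are explicit
and run in polynomial time.
\end{abstract}

\section{Introduction}

A contention resolution scheme (CR scheme) turns a random set that is
feasible on average into a set that is always feasible, while giving every
element a fair chance to survive. Chekuri et al.~\cite{CVZ} introduced these
schemes for submodular maximization. Feldman et al.~\cite{FSZ} made them
work online and used them to design posted-price auctions.

Adamczyk and W\l odarczyk~\cite{AW} then obtained better ratios for elements
that arrive in random order. Their theorem has since been reproved and
strengthened, by arguments that either follow auxiliary random objects
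through the whole run or go through prices and LP duality. This suggests a
question:
\begin{quote}
\emph{Can a random-order scheme be analyzed by looking at just one arrival?}
\end{quote}
We show that it can, and that the same is true of the auction.

\subsection{The two problems, known results, and our contributions}

\paragraph{Contention resolution schemes}
We are given matroids $\M_1,\dots,\M_k$ on a set $E$ of $n$ elements, and a
point $x$ that lies in the polytope of each. A hidden set $R(x)$ contains
each $e\in E$ independently with probability $x_e$. The elements arrive in a
uniformly random order. When $e$ arrives we learn whether $e\in R(x)$, and we
must accept or reject it for good. A random-order CR scheme with ratio $c$
accepts a set $S\subseteq R(x)$ that is independent in all the matroids and
satisfies $\pr{e\in S}\ge c\cdot x_e$ for every $e$.

We know of three routes to $c=\frac1{k+1}$.
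\begin{itemize}
\item The scheme of~\cite{AW} maintains a family of independent sets in each
matroid and ties every element to a random member of each family, its
\emph{controller}. The analysis applies Doob's stopping theorem. Adamczyk et
al.~\cite{AAMPZ} keep the controllers and shorten the analysis by comparing
expected gains with expected losses.
\item Kalantarzadeh and Pashkovich~\cite{KP} and MacRury et al.~\cite{MNV}
prove an ex-ante prophet inequality with this ratio, even in adversarial
order. They replace each matroid by a direct sum of minors and coordinate
prices across the matroids. A CR scheme then follows by the LP duality
argument of Lee and Singla~\cite{LS}.
\item In random order, MacRury et al.~\cite{MNV} reach
$(1-\mathrm{e}^{-k})/k$, using time-dependent prices from a residual LP and
the same duality argument.
\end{itemize}

\emph{\underline{Our contribution:}} We give a direct induction that needs
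no controllers, martingales, prices, or duality.

\begin{restatable}[{\cite[Theorem 1.1]{AW}}]{thm}{crscheme}
\label{thm:cr}
The intersection of $k$ matroids has a polynomial-time random-order CR scheme
with ratio $\frac1{k+1}$.
\end{restatable}

\paragraph{Mechanism design}
In Bayesian multi-parameter unit-demand mechanism design (BMUMD), $E$ is a
set of items, partitioned into groups $J_i$, one for each client $i$. Client
$i$ may receive at most one item of $J_i$ and has a private value $v_e$ for
each $e\in J_i$. The values are independent, with known distributions on a
finite set $V$ of non-negative integers. The set of sold items must be
independent in $\M_1,\dots,\M_k$. The seller wants a truthful mechanism with
large expected revenue. As in Chawla et al.~\cite{CHMS}, whose upper bound is
the one used in~\cite{AW}, the benchmark is the best deterministic mechanism
that is truthful and individually rational.

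Following the $O(k)$-approximations of~\cite{KW,FSZ}, the ratio
$k+4+\varepsilon$ was obtained in~\cite[Theorem 1.3]{AW}. That proof needs
nearly equal upper and lower bounds on the probability of every sale. It gets
them from $O(1/\varepsilon^2)$ rounds of local search on each menu, analyzed
by a coupling.

\emph{\underline{Our contribution:}} We replace the local search by one
threshold. This also improves the ratio, against the same linear program.

\begin{restatable}{thm}{bmumd}
\label{thm:bmumd}
BMUMD under $k$ matroid constraints has a polynomial-time
$(k+2)$-approximation by sequential posted prices.
\end{restatable}

The constant agrees with the prophet inequalities of~\cite{KP,MNV} for $k+1$
matroids, so our emphasis is on the proof. We do not revisit the results
of~\cite{AW} on submodular objectives, probing, set packing, or knapsacks.

\subsection{Our techniques}

We keep a point $y\le x$ that is feasible after contracting the accepted
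elements, and we accept an arriving $f\in R(x)$ with probability $y_f/x_f$.
When $f$ is accepted, we shrink $y$ to make room for it. What remains after
one arrival is then a smaller problem of the same kind, so induction applies.

The shrinking step (Lemma~\ref{lem:shrink}) is not new, although we prove it
from scratch. It rests on Brualdi's exchange argument~\cite{Bru}, and it is
essentially the update in the iterative rounding of Adamczyk, Sviridenko and
Ward~\cite{ASW}, where the algorithm chooses the order. The same count
underlies the blocking bound of~\cite{AW}. A residual point appears in the
analysis of~\cite{AAMPZ}, and a weighted form of the inequality appears
in~\cite{MNV}. Our observation is that this step is already a random-order CR
scheme, with no further structure around it.

In the auction we charge each sale for the future revenue it destroys, in the
spirit of~\cite{KW}. It then suffices to bound the profit from below, so
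upper bounds on the probabilities of sales are no longer needed. The lower
bound is the threshold argument of Samuel-Cahn~\cite{SC}, which was applied
to menus in~\cite{CHMS}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} proves the shrinking lemma. Sections~\ref{sec:cr}
and~\ref{sec:bmumd} derive the two guarantees from it, and can be read in
either order. Section~\ref{sec:time} checks the running time.
Section~\ref{sec:better}, which is not needed for either theorem, obtains the
ratio $(1-\mathrm{e}^{-k})/k$ by changing one probability in the scheme.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Matroids}

A set is \emph{feasible} if it is independent in every $\M_j$. For a feasible
set $S$ let
\[
\cP_j(S)=\operatorname{conv}\{\chr{B} : B\subseteq E\setminus S,\
B\cup S\text{ is independent in }\M_j\},
\qquad \cP(S)=\bigcap_{j=1}^k\cP_j(S).
\]
Thus $\cP_j(S)$ is the polytope of the contraction $\M_j/S$, and the input
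satisfies $x\in\cP(\emptyset)$. These polytopes are down-closed in
$\mathbb{R}_{\ge0}^E$. If $y\in\cP(S)$ and $y_f>0$, then $f\notin S$ and
$S+f$ is feasible. Inequalities between vectors are coordinatewise.

\subsection{Shrinking a fractional point}

\begin{lem}
\label{lem:shrink}
Let $y\in\cP(S)$. For the elements $f$ with $y_f>0$ there are points
$y^f\in\cP(S+f)$ such that $y^f\le y$ and
\begin{equation}
\label{eq:loss}
\sum_{f} y_f\cdot(y-y^f)\le k\cdot y.
\end{equation}
\end{lem}

When $y_f=0$ we write $y^f=y$, so that such sums may run over all $f$.

\begin{proof}
Fix $j$, and let $A,B$ be independent sets of $\M_j/S$. For
$f\in A\cap\spn(B)$ let $N(f)$ be the minimal subset of $B$ that spans $f$.
This is $\{f\}$ if $f\in B$, and otherwise the circuit in $B+f$ with $f$
removed. Every $X\subseteq A\cap\spn(B)$ is independent and is spanned by
$\bigcup_{f\in X}N(f)$, so this union has at least $|X|$ elements. By Hall's
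theorem the sets $N(f)$ have distinct representatives $\phi(f)\in N(f)$. Put
$B_f=B-\phi(f)$ for $f\in A\cap\spn(B)$, and $B_f=B$ for the other $f\in A$.
Then each $B_f$ is independent in $\M_j/(S+f)$, and the sets $B\setminus B_f$
are pairwise disjoint.

As $y\in\cP_j(S)$, some distribution on the independent sets of $\M_j/S$ has
marginals $y$. Let $A$ and $B$ be i.i.d.\ samples from it, and define
\[
y^{f,j}=\ex{\chr{B_f}\mid f\in A}\in\cP_j(S+f).
\]
Since $\ex{\chr B\mid f\in A}=y$, we have $y^{f,j}\le y$, and for every $e$
disjointness gives
\[
\sum_{f:\,y_f>0} y_f\,(y_e-y^{f,j}_e)
=\sum_f\pr{f\in A,\ e\in B\setminus B_f}\le\pr{e\in B}=y_e .
\]
Finally, let $y^f$ be the coordinatewise minimum of $y^{f,1},\dots,y^{f,k}$.
It lies in $\cP(S+f)$ because the polytopes are down-closed, and
$y-y^f\le\sum_j(y-y^{f,j})$ yields~\eqref{eq:loss}.
\end{proof}

\section{Random-order contention resolution scheme for $k$ matroids}
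\label{sec:cr}

\crscheme*

\begin{algorithm}[H]
\caption{Random-order CR scheme}
\label{alg:cr}
\begin{algorithmic}[1]
\STATE $(S,y)\leftarrow(\emptyset,x)$
\FOR{each element $f$ in order of arrival}
\STATE if $f\in R(x)$, then with probability $y_f/x_f$ set
$(S,y)\leftarrow(S+f,\,y^f)$
\ENDFOR
\RETURN $S$
\end{algorithmic}
\end{algorithm}

\paragraph{Correctness}
Call a state $(S,y)$ \emph{valid} if $S$ is feasible, $y\in\cP(S)$, and
$y\le x$. The initial state is valid. An element $f$ is accepted only if
$y_f>0$, so by Lemma~\ref{lem:shrink} the state stays valid. In particular
$y_f/x_f\le1$, and the output is a feasible subset of $R(x)$.

\paragraph{Approximation guarantee}
Let $c=\frac1{k+1}$. We prove the following by induction on $m$.
\begin{quote}
\emph{If the algorithm is in a valid state $(S,y)$ and a set $U$ of $m$
elements has yet to arrive, then each $e\in U$ is accepted with probability
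at least $c\,y_e$.}
\end{quote}
For $m=0$ there is nothing to prove. Otherwise the next element $f$ is
uniform in $U$, and it is accepted with probability $y_f$. If $f\ne e$, we
apply the induction hypothesis to $U-f$, with the point $y^f$ if $f$ is
accepted and $y$ if it is not. Hence, by~\eqref{eq:loss},
\begin{align*}
m\cdot\pr{e\text{ is accepted}}
&\ge y_e+c\sum_{f\in U-e}\bigl(y_e-y_f\,(y_e-y_e^f)\bigr)\\
&\ge y_e+c\,(m-1-k)\,y_e\;=\;m\cdot c\,y_e .
\end{align*}
The case $U=E$, $(S,y)=(\emptyset,x)$ is the guarantee of
Theorem~\ref{thm:cr}.\qed

\section{Multi-parameter mechanism design}
\label{sec:bmumd}

\subsection{Bounding by a linear program}

We use the same relaxation as~\cite{AW}, which comes from~\cite{CHMS,GN}. The
variable $\xi_{e,p}\ge0$ is the probability of giving item $e$ the price
$p\in V$, and $x_e$ stands for $\sum_p\xi_{e,p}\,\pr{v_e\ge p}$.
\begin{align*}
\max\quad&\sum_{e,p}p\cdot\xi_{e,p}\,\pr{v_e\ge p}\tag{LP}\\
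\text{s.t.}\quad& x\in\cP(\emptyset),\qquad
\sum_p\xi_{e,p}\le1\ \ \forall e,\qquad
\sum_{e\in J_i}x_e\le1\ \ \forall i.
\end{align*}
The next bound is known, and we include a direct proof.

\begin{lem}
\label{lem:lp}
No deterministic, truthful, individually rational mechanism has expected
revenue above the value of \textup{(LP)}.
\end{lem}

\begin{proof}
Fix all values except $v_e$. Let $t_e$ be the least value of $v_e$ at which
$e$ is sold ($\infty$ if there is none), and let $q\le t_e$ be the payment
there. Suppose that at some $v_e>t_e$ the client pays $q'$ for an item
$d\ne e$, or for nothing, in which case put $v_d=0$. Truthfulness at the two
values gives $t_e-q\ge v_d-q'\ge v_e-q$, a contradiction. So $e$ is sold
exactly when $v_e\ge t_e$, and by truthfulness always for $q$.

Now set $\xi_{e,p}=\pr{t_e=p}$. Since $t_e$ is independent of $v_e$, we get
$x_e=\pr{e\text{ is sold}}$, so $\xi$ satisfies the constraints. A client
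pays at most $t_e$ for $e$ and at most $0$ for nothing, so the objective is
at least the revenue.
\end{proof}

Fix an optimal solution $\xi$ with its vector $x$, and discard the items with
$x_e=0$. Let $w_e=\frac1{x_e}\sum_p p\cdot\xi_{e,p}\,\pr{v_e\ge p}$. The
value of (LP) is then $\sum_e w_ex_e$.

\subsection{A menu for a single client}

A \emph{menu} is a list of items with prices. A listed item is
\emph{affordable} if its price is at most its value. The client buys an
affordable item of highest utility if there is one, with ties broken
arbitrarily. Suppose that selling $f$ costs the seller $\theta_f$. The
\emph{profit} is the price minus the cost of the item sold, and is $0$ if
there is no sale.

\begin{lem}
\label{lem:menu}
For every client $i$, point $0\le y\le x$, and costs $\theta$, there is a
random menu, listing only items $f\in J_i$ with $y_f>0$, whose expected
profit is at least
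\[
\tau=\frac12\sum_{f\in J_i}y_f\,(w_f-\theta_f).
\]
\end{lem}

\begin{proof}
If $\tau\le0$, take the empty menu. Otherwise, independently for each
$f\in J_i$, draw a price $\pi_f$ that equals $p$ with probability
$\xi_{f,p}\,y_f/x_f$ and is $\infty$ with the remaining probability. List $f$
at this price if $\theta_f+\tau\le\pi_f<\infty$.

Let $X_f=\pi_f-\theta_f-\tau$ if $f$ is affordable, and $X_f=0$ otherwise.
Thus $X_f$ is the positive part of $\pi_f-\theta_f-\tau$ on the event
$v_f\ge\pi_f$. This event has probability $y_f$, and on it $\pi_f$ has mean
$w_f$. Since $\sum_{f\in J_i}y_f\le1$,
\[
\sum_{f\in J_i}\ex{X_f}\ge\sum_{f\in J_i}y_f\,(w_f-\theta_f-\tau)
\ge2\tau-\tau=\tau .
\]
Let $\rho$ be the probability that nothing is affordable. Every sale has
profit at least $\tau$, and the profit is $\tau+X_f$ when $f$ is the only
affordable item. The event that no item other than $f$ is affordable is
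independent of $X_f$ and has probability at least $\rho$. So the expected
profit is at least $(1-\rho)\,\tau+\rho\sum_f\ex{X_f}\ge\tau$.
\end{proof}

\subsection{The algorithm}

\bmumd*

Let $\gamma=\frac1{k+2}$. For a set $U$ of clients write
$W_U(y)=\sum_{i\in U}\sum_{e\in J_i}w_ey_e$.

\begin{algorithm}[H]
\caption{Posted-price auction}
\label{alg:auction}
\begin{algorithmic}[1]
\STATE $(S,y)\leftarrow(\emptyset,x)$, $U\leftarrow$ the set of all clients
\FOR{each client $i$ in random order}
\STATE $\theta_f\leftarrow\gamma\,W_U(y-y^f)$ for every item $f$
\STATE show client $i$ the menu of Lemma~\ref{lem:menu}
\STATE if the client buys $f$, set $(S,y)\leftarrow(S+f,\,y^f)$
\STATE $U\leftarrow U-i$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\paragraph{Correctness}
Only items with $y_f>0$ are sold, so by Lemma~\ref{lem:shrink} the set $S$
stays feasible, $y\in\cP(S)$, and $y\le x$. Each client chooses once, from a
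menu that does not depend on that client's values. Hence the mechanism is
truthful and individually rational for every outcome of its coins.

\paragraph{Approximation guarantee}
We show by induction on $m=|U|$ that, from any such state, the expected
revenue from the clients in $U$ is at least $\gamma\,W_U(y)$. This is trivial
for $m=0$.

Suppose client $i$ comes next. By induction, the later clients pay in
expectation at least $\gamma W_{U-i}(y)$ if $i$ buys nothing, and at least
$\gamma W_{U-i}(y^f)\ge\gamma W_{U-i}(y)-\theta_f$ if $i$ buys $f$. So the
expected revenue from $U$ is at least $\gamma W_{U-i}(y)$ plus the expected
profit of the menu. Put $W=W_U(y)$. The costs are non-negative, and
\eqref{eq:loss} gives $\sum_fy_f\theta_f\le\gamma kW$. Summing over $i$ and
using Lemma~\ref{lem:menu}, we get
\begin{align*}
m\cdot\ex{\text{revenue from }U}
&\ge\sum_{i\in U}\Bigl(\gamma\,W_{U-i}(y)
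+\frac12\sum_{f\in J_i}y_f\,(w_f-\theta_f)\Bigr)\\
&\ge\gamma\,(m-1)\,W+\frac{1-\gamma k}{2}\,W\;=\;m\cdot\gamma\,W .
\end{align*}
At the start $W$ is the value of (LP), so Lemma~\ref{lem:lp} gives the ratio
of Theorem~\ref{thm:bmumd}.\qed

\section{Running time}
\label{sec:time}

We assume rational input and independence oracles. In polynomial time one can
separate over a matroid polytope, and write a point of it as a convex
combination of polynomially many independent sets~\cite{Cun}. So (LP) can be
solved by the ellipsoid method, and one application of Lemma~\ref{lem:shrink}
takes $k$ decompositions and polynomially many bipartite matchings. Two
adjustments keep the bit lengths polynomial over repeated applications.

First, in the definition of $y^{f,j}$, sample $A$ conditioned on $f\in A$ and
average over $B$ only. Do this with fresh coins at the start of each step. We
still have $y^f\in\cP(S+f)$ and $y^f\le y$, and \eqref{eq:loss} holds in
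expectation. This is enough, because the lower bounds in both inductions are
affine in the points $y^f$.

Second, reuse the decompositions. The sets $B_f$, with the old weights, now
decompose $y^{f,j}$. To lower coordinate $e$ to $y^f_e$, delete $e$ from sets
of total weight $y^{f,j}_e-y^f_e$, splitting at most one set into two copies.
An acceptance thus adds at most $n$ sets per matroid. All weights and
coordinates remain multiples of $1/D$, where $D$ is the least common
denominator of the initial weights.

\section{A better constant from the same lemma}
\label{sec:better}

MacRury et al.\ proved the following by duality. Lemma~\ref{lem:shrink} gives
an explicit scheme, once we add the exponential damping that Lee and
Singla~\cite{LS} used for rank one.

\begin{thm}[\cite{MNV}]
The intersection of $k$ matroids has a random-order CR scheme with ratio
$(1-\mathrm{e}^{-k})/k$.
\end{thm}

\begin{proof}
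Sort $n$ independent uniform samples from $[0,1]$ and assign them to the
arrivals in order. The elements then have independent uniform arrival times.
Let $y(t)$ be the point held just before time $t$. Run
Algorithm~\ref{alg:cr}, with one fixed choice of the points $y^f$ for each
state, but accept an element $f\in R(x)$ arriving at time $t$ with
probability $g_f(t)/x_f$, where
\[
g_f(t)=y_f(t)\exp\Bigl(-\int_0^ty_f(s)\,ds\Bigr).
\]

A history of acceptances $f_1,\dots,f_r$ at times $t_1<\dots<t_r$ determines
the path $y(\cdot)$. The history occurs exactly when, with every element
tested against this fixed path, each $f_\ell$ is accepted at time $t_\ell$
and no other element is accepted. These conditions involve the randomness of
different elements, so the history has density
\[
\prod_{\ell}g_{f_\ell}(t_\ell)
\prod_{f\notin\{f_1,\dots,f_r\}}\Bigl(1-\int_0^1g_f(s)\,ds\Bigr)
=\Bigl(\prod_{\ell}y_{f_\ell}(t_\ell)\Bigr)
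\exp\Bigl(-\int_0^1\sum_{f\in E}y_f(s)\,ds\Bigr).
\]
Here we used that $y_{f_\ell}$ vanishes after $t_\ell$. The right side is the
path density of the finite Markov chain that jumps from $(S,y)$ to
$(S+f,y^f)$ at rate $y_f$. The forward equation of this chain and
\eqref{eq:loss} give $\frac{d}{dt}\ex{y_e(t)}\ge-k\,\ex{y_e(t)}$. Therefore
\[
\pr{e\text{ is accepted}}=\int_0^1\ex{y_e(t)}dt
\ge x_e\int_0^1\mathrm{e}^{-kt}\,dt=\frac{1-\mathrm{e}^{-k}}{k}\,x_e .
\qedhere
\]
\end{proof}

\end{document}
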